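\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Unbounded Generating Number by counting paths]{Unbounded Generating Number for \\ Leavitt path algebras, by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, directly from the defining relations, of the theorem of Abrams, Nam and Phuc which identifies the finite graphs whose Leavitt path algebras have Unbounded Generating Number. When their graph condition fails, the pigeonhole principle supplies enough paths of one length to write down a single generator for the free module of rank two. When it holds, the algebra acts on a nonzero finite dimensional space. We finish with the corresponding criterion for Cohn path algebras.
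\end{abstract}

\maketitle

\section{Introduction}

A vector space of dimension $m$ cannot be spanned by fewer than $m$ vectors. Rings whose free modules behave in the same way are said to have Unbounded Generating Number (UGN), or to satisfy the rank condition. Leavitt path algebras provide many examples both with and without this property.

Abrams, Nam and Phuc \cite[Theorem 3.16]{anp} determined the finite graphs $E$ for which the Leavitt path algebra $L_K(E)$ has UGN. Their criterion is read off while the sources of $E$ are deleted one at a time. The proof uses the computation of the monoid of finitely generated projective $L_K(E)$-modules and the Confluence Lemma from \cite{amp}, an inductive solution of a system of linear inequalities, and the Morita invariance of UGN.

Other approaches have appeared since. Ko\c{c} and \"Ozayd{\i}n \cite[Section 6]{ko} gave a shorter proof, based on their description of modules as quiver representations. They showed that $L_K(E)$ has UGN if and only if $E$ has a maximal sink or a maximal cycle, if and only if $L_K(E)$ has a nonzero finite dimensional quotient, if and only if $L_K(E)^2$ is not a cyclic module. Ara, Li, Lled\'o and Wu \cite[Theorem 5.10]{allw} characterized amenability and proper infiniteness of $L_K(E)$ by means of maximal cycles and hereditary saturated sets. Lorensen and \"Oinert \cite[Theorem 5]{lo} adapted their arguments to UGN over arbitrary coefficient rings. All three papers work with the reachability preorder on the cycles of $E$, and a further translation is needed to recover the criterion of \cite{anp}.

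We prove that criterion in its original form (Theorem \ref{main}), with no ordering of cycles, no monoids or ideals, and no equivalence of categories. No result from the literature is assumed. The simplification rests on one observation (Lemma \ref{paths}): in a graph with $h$ vertices, no sources and no source cycles, every vertex receives \emph{two paths of the same length} $h$. Distinct paths of equal length are automatically orthogonal, so the failure of UGN is witnessed by an explicit formula, displayed in \eqref{xy} below.

The statements proved here are known, and so are several ingredients. For the sufficiency of the criterion we follow the idea of \cite{ko}, which is to turn a dimension function into a finite dimensional module; the module is that of a branching system (see \cite{chen}). Our only change in that half is to read the dimension function directly off the sequence of deletions. Summing one path for each vertex to obtain an isometry is also a familiar device. It is used with edges in \cite{aggp}, and Kribs and Power \cite{kp} obtain pairs of isometries with orthogonal ranges in free semigroupoid algebras from a double-cycle condition.

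The rest of this section fixes notation. Section \ref{rings} records two elementary tests for UGN. Section \ref{lpas} contains the proof of the theorem and its analogue for Cohn path algebras (Corollary \ref{cohn}).

\smallskip

Rings have an identity, $K$ is a field, and $\mathbb{N} = \{0,1,2,\dots\}$. A \emph{graph} $E = (E^0,E^1,s,r)$ has a finite nonempty set $E^0$ of vertices, a finite set $E^1$ of edges, and source and range maps $s,r\colon E^1\to E^0$. A vertex is a \emph{source} if it receives no edge, a \emph{sink} if it emits no edge, \emph{isolated} if it is both, and \emph{regular} if it is not a sink. A \emph{path} of length $n\geq 1$ is a sequence of edges $p=e_1\cdots e_n$ with $r(e_k)=s(e_{k+1})$ for $k<n$. We put $s(p)=s(e_1)$ and $r(p)=r(e_n)$, and regard vertices as paths of length $0$. The path $e_1\cdots e_n$ is a \emph{cycle} if $s(p)=r(p)$ and the vertices $r(e_1),\dots,r(e_n)$ are distinct. It is a \emph{source cycle} of $E$ if, in addition, each of these vertices receives exactly one edge of $E$.

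The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra with generators $v\in E^0$ and $e,e^*$ $(e\in E^1)$, and relations
\begin{enumerate}
\item[(1)] $vw=\delta_{v,w}v$ for $v,w\in E^0$;
\item[(2)] $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$ for $e\in E^1$;
\item[(3)] $e^*f=\delta_{e,f}\,r(e)$ for $e,f\in E^1$;
\item[(4)] $v=\sum_{e\in s^{-1}(v)}ee^*$ for each regular vertex $v$.
\end{enumerate}
Omitting (4) gives the \emph{Cohn path algebra} $C_K(E)$. Both algebras have identity $\sum_{v\in E^0}v$. Write $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. Repeated use of (2) and (3) gives
\begin{equation}\label{orth}
p^*q=\delta_{p,q}\,r(p)\qquad\text{for paths $p,q$ of the same length.}
\end{equation}

A \emph{source elimination sequence} for $E$ is a sequence of graphs
\[E=E_0\rightarrow E_1\rightarrow\cdots\rightarrow E_\ell=E_{sf}\]
in which $E_{i+1}$ is obtained from $E_i$ by deleting a source $v_i$ of $E_i$ and the edges that $v_i$ emits. As in \cite{anp}, the sequence ends when the graph has no sources or consists of a single isolated vertex. Note that a vertex of $E_i$ emits the same edges in $E_i$ as in $E$. Note also that the edges emitted by $v_i$ have their ranges in $E_{i+1}^0$, because $v_i$ receives no edge of $E_i$.

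\section{Two tests for Unbounded Generating Number}\label{rings}

Each half of the theorem will end with one of the two standard observations in this section.

\begin{defn}
A ring $R$ has \emph{Unbounded Generating Number} if for no $m\geq 1$ can the right module $R^m$ be generated by fewer than $m$ elements. \hfill $\Box$
\end{defn}

\begin{lem}\label{tests}
Let $R$ be a ring.
\begin{enumerate}
\item[(a)] If there is a unital homomorphism $\pi\colon R\to M_D(K)$ with $D\geq 1$, then $R$ has UGN.
\item[(b)] If $x,y,x',y'\in R$ satisfy $x'x=y'y=1$ and $x'y=y'x=0$, then $R^2$ is generated by one element, so $R$ does not have UGN.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the columns of an $m\times n$ matrix $A$ generate $R^m$, then $AB=I_m$ for some $B$. Hence the $mD\times nD$ matrix $\pi(A)$ over $K$ has a right inverse, and $n\geq m$.

(b) Multiplying $(x',y')$ on the right by $x$ and by $y$ gives $(1,0)$ and $(0,1)$.
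\end{proof}

\section{The criterion for Leavitt path algebras}\label{lpas}

We need one lemma for each direction of the theorem. The first is due to Ko\c{c} and \"Ozayd{\i}n \cite[Section 3]{ko}, and we include a direct proof.

\begin{defn}
A \emph{dimension function} on $E$ is a map $d\colon E^0\to\mathbb{N}$ such that $d(v)=\sum_{e\in s^{-1}(v)}d(r(e))$ for each regular vertex $v$. \hfill $\Box$
\end{defn}

\begin{lem}\label{module}
If $E$ has a nonzero dimension function $d$, then there is a unital homomorphism $L_K(E)\to M_D(K)$, where $D=\sum_{v\in E^0} d(v)\geq 1$.
\end{lem}

\begin{proof}
Partition a basis of $K^D$ into sets $X_v$ with $|X_v|=d(v)$. For each regular $v$, the equation for $d(v)$ lets us choose injections $\sigma_e\colon X_{r(e)}\to X_v$ $(e\in s^{-1}(v))$ whose images partition $X_v$. Let $v$ act as the identity on $X_v$, let $e$ act as $\sigma_e$ on $X_{r(e)}$, and let $e^*$ act as $\sigma_e^{-1}$ on the image of $\sigma_e$. Each of these operators sends all other basis vectors to $0$.

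Relations (1) and (2) are clear. Relation (3) holds because the images of the $\sigma_e$ are pairwise disjoint, and (4) holds because those with $s(e)=v$ cover $X_v$. Finally, $\sum_v v$ acts as the identity.
\end{proof}

The second lemma is the counting argument.

\begin{lem}\label{paths}
Let $F$ be a graph with $h$ vertices, no sources and no source cycles. Then for each $t\geq 1$, every vertex of $F$ is the range of at least $2^t$ paths of length $th$.
\end{lem}

\begin{proof}
Since $F$ has no sources, every path can be extended backwards to any length. So a given vertex $v$ is the range of a path $e_1\cdots e_h$. This path repeats a vertex, and hence contains a cycle. That cycle is not a source cycle, so some $r(e_k)$ receives an edge $f\neq e_k$. Extending $fe_{k+1}\cdots e_h$ backwards to length $h$ gives a second path with range $v$. This is the case $t=1$. It shows that each path of length $th$ has at least two backward extensions of length $(t+1)h$, and the lemma follows by induction.
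\end{proof}

We can now prove the theorem.

\begin{thm}[{\cite[Theorem 3.16]{anp}}]\label{main}
Let $K$ be a field, $E$ a finite graph, and $E=E_0\rightarrow\cdots\rightarrow E_\ell=E_{sf}$ any source elimination sequence. Then $L_K(E)$ has Unbounded Generating Number if and only if some $E_i$ $(0\leq i\leq \ell)$ has an isolated vertex or $E_{sf}$ has a source cycle.
\end{thm}

\begin{proof}
$(\Longleftarrow)$ Let $C$ consist of an isolated vertex of some $E_i$, or else of the vertices of a source cycle $c$ of $E_i$ with $i=\ell$. Define $d$ on $E_i^0$ to be $1$ on $C$ and $0$ elsewhere. For a regular vertex $v$ of $E_i$, the sum $\sum_{e\in s^{-1}(v)}d(r(e))$ counts the edges from $v$ into $C$. In the first case there are none, and $v\notin C$. In the second case the edges of $E_i$ with range in $C$ are exactly those of $c$, so the count is $1$ if $v\in C$ and $0$ otherwise. Thus $d$ is a dimension function on $E_i$.

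Now restore the deleted vertices $v_{i-1},\dots,v_0$ in this order, each time defining
\[d(v_j):=\sum_{e\in s^{-1}(v_j)}d(r(e)).\]
The right side involves only vertices of $E_{j+1}$, and the equations at those vertices are unaffected. We obtain a nonzero dimension function on $E$. So $L_K(E)$ has UGN, by Lemmas \ref{module} and \ref{tests}(a).

\medskip

$(\Longrightarrow)$ Suppose that no $E_i$ has an isolated vertex and that $E_{sf}$ has no source cycle. Then each $v_i$ is regular, and $E_{sf}$ has no sources.

Start from $1=\sum_{v\in E^0}vv^*$. For $i=0,\dots,\ell-1$ in turn, use (4) to replace each term $\alpha\alpha^*$ having $r(\alpha)=v_i$ by $\sum_{e\in s^{-1}(v_i)}(\alpha e)(\alpha e)^*$. After step $i$ all the paths involved have range in $E_{i+1}^0$. We therefore arrive at
\begin{equation}\label{one}
1=\sum_{j=1}^N\alpha_j\alpha_j^*,\qquad\text{with paths $\alpha_j$ such that } r(\alpha_j)\in E_{sf}^0 .
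\end{equation}

Let $h=|E_{sf}^0|$. By Lemma \ref{paths}, each $r(\alpha_j)$ is the range of at least $2^N\geq 2N$ paths of length $Nh$. So we may choose, one after another, $2N$ distinct paths $p_1,q_1,\dots,p_N,q_N$ of length $Nh$ with $r(p_j)=r(q_j)=r(\alpha_j)$. Put
\begin{equation}\label{xy}
x=\sum_{j=1}^N p_j\alpha_j^*,\qquad y=\sum_{j=1}^N q_j\alpha_j^*,
\end{equation}
and let $x^*=\sum_j\alpha_jp_j^*$ and $y^*=\sum_j\alpha_jq_j^*$. By \eqref{orth} and \eqref{one},
\[x^*x=y^*y=\sum_{j=1}^N\alpha_j\,r(\alpha_j)\,\alpha_j^*=1\qquad\text{and}\qquad x^*y=y^*x=0.\]
So $L_K(E)$ does not have UGN, by Lemma \ref{tests}(b).
\end{proof}

The proof also recovers the dichotomy of \cite{ko}: either $L_K(E)$ has a nonzero finite dimensional module, or $L_K(E)^2$ is cyclic. We illustrate both alternatives.

\begin{example}
Let $E$ have vertices $u,v,w$, two loops $a,b$ at $v$, an edge $f$ from $v$ to $w$, and an edge $g$ from $u$ to $w$. Deleting the source $u$ leaves a graph with no sources and no source cycles, and \eqref{one} reads $1=v+w+gg^*$. Any common length will do for the paths in \eqref{xy}, and here length $3$ is enough:
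\[x=aaa+aaf+abfg^*,\qquad y=baa+baf+bbfg^*.\]
If the edge $f$ is omitted from $E$, then deleting $u$ isolates $w$. The proof then yields $d(u)=d(w)=1$ and $d(v)=0$, and hence a unital homomorphism to $M_2(K)$. \hfill $\Box$
\end{example}

\begin{rem}
The matrices in Lemma \ref{module} have entries $0$ and $1$, and \eqref{xy} involves no scalars. Moreover, the proof of Lemma \ref{tests}(a) uses only that $K$ has UGN. So Theorem \ref{main} holds, with the same proof, when $K$ is any ring having UGN (the coefficients commuting with the generators). This level of generality was first reached in \cite[Theorem 5]{lo}. \hfill $\Box$
\end{rem}

The same argument settles the case of Cohn path algebras, without realizing them as Leavitt path algebras of other graphs.

\begin{cor}[{\cite[Corollary 3.17]{anp}}]\label{cohn}
Let $K$ be a field and $E$ a finite graph. Then $C_K(E)$ has Unbounded Generating Number if and only if $E$ has a source or a source cycle.
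\end{cor}

\begin{proof}
$(\Longleftarrow)$ If $w$ is a source, then sending $w$ to $1$ and all other generators to $0$ respects (1)--(3), and defines a unital homomorphism $C_K(E)\to K$. A source cycle of $E$ survives every deletion and is a source cycle of $E_{sf}$. In that case the proof of Theorem \ref{main} gives unital homomorphisms $C_K(E)\to L_K(E)\to M_D(K)$. In both cases Lemma \ref{tests}(a) applies.

$(\Longrightarrow)$ If $E$ has neither a source nor a source cycle, then $\ell=0$. The second half of the proof of Theorem \ref{main} then makes no use of (4), so it is valid in $C_K(E)$.
\end{proof}

\end{document}
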